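\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\ex}{\mathbb{E}}
\newcommand{\ED}{\mathrm{ED}}
\newcommand{\eps}{\varepsilon}

\title{Linear Time Edit Distance for Indel Channels\\ up to the Random-String Threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $x$ be a uniformly random string of length $n$, and let $y$ be obtained from $x$ by random substitutions, insertions and deletions. Ganesh and Sy showed that the edit distance of $x$ and $y$ can be computed in $O(n\log n)$ time with high probability when the mutation rates are below certain small constants. We give an algorithm that runs in $O(n/\log n)$ time on a word RAM, which is linear in the size of the packed input. It works for every channel under which the edit distance per letter is asymptotically smaller than that of independent strings of the same lengths; it is never larger. For bitstrings this includes substitution rates up to $0.2$, where the earlier analysis allowed $0.028$. Over a large enough alphabet it includes any prescribed mutation rates below $1$. We also give a randomized algorithm that is not told the channel, is correct with probability $0.99$ on \emph{every} pair of strings, and takes $O(n)$ expected time on all these channels. The main tool is a deterministic exchange argument: an optimal alignment can stray far from an approximate one only if many blocks of $x$ have unusually good matches in the wrong part of $y$.
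\end{abstract}

\section{Introduction}

The edit distance $\ED(x,y)$ is the least number of insertions, deletions and substitutions that turn a string $x$ into a string $y$. For strings of length $n$ over a fixed alphabet, dynamic programming computes it in $O(n^2)$ time, and table lookup reduces this to $O(n^2/\log^2 n)$ on a word RAM \cite{MP80}. A polynomial improvement would refute the Strong Exponential Time Hypothesis, even for bitstrings \cite{BI15,BK15}. The $O(n+d^2)$ algorithm for distance $d$ \cite{LMS98} does not help when a constant fraction of the letters have mutated, as in the comparison of related genomes.

One response is to approximate. Kuszmaul \cite{Kus19} obtains a constant factor in near-linear time when one string is random, and a recent preprint \cite{Ope26} gives a factor $1+\eps$ in $n^{1+o(1)}$ time for all strings. Another is to ask for the exact answer on inputs drawn from a model of mutation. Ganesh and Sy \cite{GS20} did this for the \emph{indel channel}, in which $x$ is uniformly random and $y$ is a randomly mutated copy of $x$. Their algorithm takes $O(n\log n)$ time and is correct with high probability. Its analysis needs fewer than $0.04$ edits per letter, and $0.028$ in the substitution-only case. To our knowledge this is still the best result on exact edit distance in this model. Later work \cite{SY23,GY25} analyzes the seed-chain-extend heuristic at higher mutation rates, but its running time bounds are superlinear, and it concerns recovering the mutation history rather than the edit distance.

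The closest structural result is due to Lember, Matzinger and Vollmer \cite{LMV14}. They show that the extremal longest-common-subsequence alignments of two related random strings stay within distance $O(\log n)$ of each other. Like \cite{GS20}, they assume an explicit inequality that comes from counting alignments.

\subsection{Our Contribution}

We replace such numerical conditions by a comparison with unrelated strings. A channel is \emph{separated} if it leaves $x$ and $y$ closer in expected edit distance, by $\Omega(n)$, than two independent random strings of the same lengths.

\begin{theorem}[Informal]
For every separated indel channel, $\ED(x,y)$ can be computed with high probability in $O(n/\log n)$ time. It can also be computed in $O(n)$ expected time by a randomized algorithm that does not know the channel and is correct with probability $0.99$ on every pair of strings.
\end{theorem}

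A channel that is not separated has the same expected edit distance as independent strings, up to $o(n)$. So the theorem covers every channel for which the edit distance, to first order, reveals that the strings are related. We also prove explicit criteria for separation. For substitutions alone, rates up to $0.2$ suffice for bitstrings and rates up to $0.37$ suffice for four letters. Any fixed mutation rates below $1$, with any mean indel lengths, give a separated channel once the alphabet is large enough.

We do not obtain linear time for \emph{all} channels. That would include exact edit distance for two independent random strings, which we leave open. Nor do we determine exactly which binary channels are separated. Whether an arbitrarily weak correlation already lowers the distance per letter is an analogue of the slow bond problem, whose solution \cite{BSS14} relies on exactly solvable models.

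\medskip
\noindent\textbf{Our Techniques.} We keep the two-stage plan of \cite{GS20}: find an approximate alignment by comparing substrings of logarithmic length, then run dynamic programming in a band around it. The factor $\log^2 n$ in the running time comes from a routine use of the tables of Masek and Paterson \cite{MP80}. The new parts are the analysis, which does not count alignments, and the correctness guarantee for arbitrary inputs.

Cut $x$ into blocks of length $\Theta(\log n)$. By subadditivity and concentration, which have long been used for alignments of random strings \cite{CS75,AW94,HM16}, no block matches an unrelated window of $y$ much better than independent strings do. An alignment might still gain by giving some blocks long windows and others short ones. To rule this out, we credit it with a price $\lambda$ for each letter of $y$ that it consumes, where $\lambda$ is a subgradient of the limiting distance as a function of the length ratio. At this price every unrelated window is worse than the correct one by $\Omega(\log n)$. A detour from the approximate alignment can recover only $O(\log n)$ at its two ends, so it lasts for $O(1)$ blocks.

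The exchange argument behind this holds for all strings. If the band contains no optimal alignment, then there is a long detour in which a constant fraction of the blocks have cheap windows in the wrong place. Random sampling finds such a block, in the spirit of the precision sampling of \cite{AKO10}. Thus the algorithm can detect that its band is too narrow and widen it.

For large alphabets, the difficult case is when insertions and deletions balance. The true alignment then follows a mean-zero random walk, and following it exactly may cost more than ignoring it. We show that following only selected excursions gives a gain with infinite mean. Accumulating gains over all scales is also the idea of \cite{BSS14}.

Section~\ref{sec:prelim} defines the model and states the results formally. Section~\ref{sec:approx} finds the approximate alignment, and Section~\ref{sec:error} proves the main theorem. Section~\ref{sec:check} gives the algorithm for arbitrary inputs. Section~\ref{sec:range} proves the criteria for separation.

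\section{Preliminaries and Definitions}\label{sec:prelim}

The alphabet $\Sigma$ has constant size $\sigma\ge2$. We write $x(s,t]$ for $x_{s+1}\cdots x_t$, and a substring always comes with its position. We use a word RAM with $\Theta(\log n)$-bit words, each holding $\Theta(\log n)$ letters of the input. Packing an input given one letter per word takes linear time. Constants may depend on the channel, and $n$ is assumed to be large. We have not tried to make the constants practical.

\subsection{Problem Setup}

A channel is given by $\sigma$ and constants $p_s\in[0,1]$ and $p_d,q_d,p_i,q_i\in[0,1)$. Draw $x$ uniformly from $\Sigma^n$ and apply three independent kinds of mutation to each letter $x_t$:
\begin{itemize}
\item With probability $p_s$, it is replaced by a uniformly random different letter.
\item It is deleted with probability $q_d$ if $x_{t-1}$ was deleted, and with probability $p_d$ otherwise.
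\item With probability $p_i$, a uniformly random string is inserted to its right. This string has length $r\ge1$ with probability $(1-q_i)q_i^{r-1}$.
\end{itemize}
We call the result $y$ and write $(x,y)\sim ID(n)$. For $\sigma=2$ this is the model of \cite{GS20}, without their bounds on the parameters. Let $a(t)$ be the number of letters of $y$ produced by $x(0,t]$. The \emph{image} of $x(s,t]$ is $y(a(s),a(t)]$.

The long-run fraction of deleted letters is $\pi=p_d/(1-q_d+p_d)$. The long-run numbers of output letters and of edits per input letter are, respectively,
\[
\alpha=1-\pi+\frac{p_i}{1-q_i}>0,\qquad \kappa=p_s(1-\pi)+\pi+\frac{p_i}{1-q_i}.
\]
Let $D(m,m')$ be the expected edit distance of independent uniform strings of lengths $m$ and $m'$. Put
\[
\gamma=\lim_{n\to\infty}\frac{\ex\,\ED(x,y)}{n},\qquad
\varphi(t)=\lim_{m\to\infty}\frac{D(m,\lfloor tm\rfloor)}{m},\qquad
\Delta=\varphi(\alpha)-\gamma .
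\]
Lemma~\ref{lem:rates} shows that the limits exist and that $\Delta\ge0$. The channel is \textbf{separated} if $\Delta>0$.

\begin{theorem}\label{thm:main}
For every separated channel and every $c>0$, there is a deterministic algorithm that runs in $O(n/\log n)$ time and outputs $\ED(x,y)$ with probability at least $1-n^{-c}$ over $(x,y)\sim ID(n)$.
\end{theorem}

\begin{theorem}\label{thm:check}
For each alphabet there is a randomized algorithm, with input $x,y$ and $\delta\in(0,1/2]$, such that:
\begin{enumerate}
\item[(a)] for every $x$ and $y$, it outputs $\ED(x,y)$ with probability at least $1-\delta$;
\item[(b)] for every separated channel, its expected running time on $(x,y)\sim ID(n)$ is $O(n\log(1/\delta))$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:range}
A channel is separated in each of the following cases:
\begin{enumerate}
\item[(a)] $\sigma=2$ and $\kappa\le0.1(1+\alpha)$, or $\sigma=4$ and $\kappa\le0.185(1+\alpha)$;
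\item[(b)] $p_s<1$ and $\sigma$ exceeds a constant depending only on $p_s,p_d,q_d,p_i,q_i$.
\end{enumerate}
\end{theorem}

Part (a) contains the whole range of \cite{GS20}, and it is only a sufficient condition. Any channel with $\alpha=1$ and $\kappa<\varphi(1)$ is separated. The simulations of Bilardi and Schimd \cite{BS22} place $\varphi(1)$ between $0.26$ and $0.29$ for $\sigma=2$, and between $0.49$ and $0.52$ for $\sigma=4$.

\subsection{Probability Facts}

The \emph{pattern} of the channel consists of the set of deleted letters and the lengths of the insertions. It determines the function $a$.

\begin{fact}\label{fact:indep}
Condition on the pattern. If $X$ is a substring of $x$, and $W$ is a substring of $y$ disjoint from the image of $X$, then $X$ and $W$ are independent uniform strings.
\end{fact}

Indeed, each letter of $W$ is either inserted or comes from its own letter of $x$ outside $X$, and substitution preserves the uniform distribution. Changing one letter changes an edit distance by at most $1$, so the bounded differences inequality \cite{McD89} gives the next fact.

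\begin{fact}\label{fact:mcd}
For independent uniform strings $U,V$ of lengths $m,m'$ and for $r>0$,
\[
\Pr[\ED(U,V)\le D(m,m')-r]\le e^{-2r^2/(m+m')}.
\]
\end{fact}

The following standard facts are used only in Section~\ref{sec:range}.

\begin{fact}[{\cite[Chapters II, III and VII]{Spi76}}]\label{fact:walk}
Let $S$ be a random walk on $\mathbb Z$ started at $0$. Suppose its steps have mean $0$ and finite variance $v$, and take each of the values $0$ and $1$ with positive probability. Then $S$ is recurrent and $\Pr[S_r=0]\sim(2\pi vr)^{-1/2}$, where $\pi=3.14\ldots$ in this formula only. The probability $\theta_j$ of visiting $j$ before returning to $0$ satisfies $\theta_j=\theta_{-j}\sim v/(2j)$ as $j\to\infty$.
\end{fact}

\subsection{Definitions}

The \textbf{dependency graph} of $x$ and $y$ has a vertex $(t,j)$ for each row $0\le t\le n$ and column $0\le j\le|y|$. Edges lead from $(t,j)$ to $(t+1,j)$, $(t,j+1)$ and $(t+1,j+1)$. The last has weight $0$ if $x_{t+1}=y_{j+1}$, and all other edges have weight $1$. An \textbf{alignment} is a path from $(0,0)$ to $(n,|y|)$, and its least possible cost is $\ED(x,y)$. Every subpath of an optimal alignment costs exactly the edit distance of the substrings it spans. We often use that moving an endpoint of a substring by $r$ changes its edit distance to any other string by at most $r$.

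Our algorithms have an integer parameter $K$. Throughout,
\[
\ell=\lceil\log_2n\rceil,\qquad 4\le K\le\ell,\qquad h=K\ell,\qquad b=K^2\ell,\qquad N=\lfloor n/b\rfloor\ge2 .
\]
Let $t_i=ib$ for $0\le i<N$, and $t_N=n$. The $i$th \textbf{block} is $X_i=x(t_{i-1},t_i]$, so $b\le|X_i|<2b$.

\begin{fact}[Four Russians \cite{MP80}]\label{fact:fr}
After $o(n/\log n)$ preprocessing time, the following is possible. Take an $m\times m'$ rectangle of the dependency graph with given values on its top and left sides, adjacent values differing by at most $1$. The values that the textbook recurrence produces on the bottom and right sides can be computed in $O((1+m/\ell)(1+m'/\ell))$ time. Each side is represented by one value and its packed successive differences.
\end{fact}

To recall why, note that each new entry is at least its diagonal predecessor, so adjacent entries always differ by at most $1$. Hence the letters and the top and left differences of a tile, whose side is a small multiple of $\ell$, fit in $\frac12\log_2n$ bits. One table lookup then processes the tile.

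\section{Finding an Approximate Alignment}\label{sec:approx}

We first isolate the property of random inputs that we need. We then use it to estimate $a(t_i)$ for all $i$.

\subsection{Properties of the Indel Channel}

\begin{lemma}\label{lem:rates}
The limits $\gamma$ and $\varphi(t)$ exist. The function $\varphi$ is convex and $1$-Lipschitz, $\varphi(t)=t-1$ for $t\ge\sigma$, and $D(m,m')\ge m\varphi(m'/m)$ for $m\ge1$. Moreover $\gamma\le\kappa$ and $0\le\Delta\le\min(1,\alpha)$.
\end{lemma}

\begin{proof}
Concatenating alignments shows that $D$ is subadditive, and $D$ is $1$-Lipschitz in each argument. So $D(m,\lfloor tm\rfloor)+1$ is subadditive in $m$, and $\varphi$ exists and is $1$-Lipschitz. The inequality $D(km,km')\le kD(m,m')$ gives $D(m,m')\ge m\varphi(m'/m)$. The inequality
\[
D(2m,\lfloor(t+t')m\rfloor)\le D(m,\lfloor tm\rfloor)+D(m,\lfloor t'm\rfloor)+1
\]
gives convexity. Greedily embedding a string as a subsequence of a random string uses $\sigma$ letters per letter on average. So $\varphi(t)=t-1$ for $t>\sigma$, and by continuity for $t=\sigma$.

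Let $X$ be a substring of $x$ of length $m$, with image $Y$. The law of $(X,Y)$ depends on earlier mutations only through the \emph{state}, namely whether the preceding letter was deleted. Run the channel from both states with the same randomness. The two runs merge as soon as both leave a letter undeleted, which happens within a geometric number of steps. Until then each step alters $Y$ by at most one letter. So $\ex\,\ED(X,Y)$ and $\ex|Y|$ depend on the state only by $O(1)$. The maximum of $\ex\,\ED(X,Y)$ over the two states is subadditive in $m$. Therefore $\gamma$ exists, and from either state
\begin{equation}\label{eq:means}
\ex\,\ED(X,Y)=\gamma m+o(m),\qquad \ex\bigl||Y|-\alpha m\bigr|=o(m),
\end{equation}
the second by the law of large numbers. Counting the channel's edits gives $\gamma\le\kappa$.

Now cut $x$ into pieces of length $m$, and align each piece with the image of the \emph{next} piece. By Fact~\ref{fact:indep} and \eqref{eq:means}, each pair costs $\varphi(\alpha)m+o(m)$ in expectation. The leftover letters at the ends cost $O(m)$. Letting $n\to\infty$ and then $m\to\infty$ gives $\gamma\le\varphi(\alpha)$. Finally, $\gamma\ge|1-\alpha|$ and $\varphi(\alpha)\le\max(1,\alpha)$, so $\Delta\le\min(1,\alpha)$.
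\end{proof}

For the rest of the paper, whenever the channel is separated we set $\eps=\Delta/20$.

\begin{definition}
An outcome of $ID(n)$ is \textbf{typical} if every substring $X$ of $x$ of length $m\ge h$, with image $Y$, satisfies:
\begin{enumerate}
\item[(T1)] $\ED(X,Y)\le(\gamma+\eps)m$ and $\bigl||Y|-\alpha m\bigr|\le\eps m$;
\item[(T2)] $\ED(X,W)\ge m\varphi(|W|/m)-\eps m$ for every substring $W$ of $y$ disjoint from $Y$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:typical}
For a separated channel there is $c_0>0$, independent of $K$, such that the outcome is typical with probability at least $1-n^{5-c_0K}$.
\end{lemma}

\begin{proof}
For a piece $X'$ of $x$ with image $Y'$, let $\xi$ be any one of
\[
\ED(X',Y')-(\gamma+\eps)|X'|,\qquad |Y'|-(\alpha+\eps)|X'|,\qquad (\alpha-\eps)|X'|-|Y'|.
\]
By \eqref{eq:means} there is a constant $m_0$ such that $\ex\xi<0$ from either state whenever $m_0\le|X'|<2m_0$. These finitely many variables have exponential tails. So there are $s>0$ and $\rho<1$ with $\ex e^{s\xi}\le\rho$ for all of them.

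Split $X$ into at least $m/(2m_0)$ pieces with lengths in $[m_0,2m_0)$. If (T1) fails for $X$, then one of the three sums $\sum\xi$ over the pieces is positive. Conditioning on the pieces in order and applying Markov's inequality bounds this probability by $3\rho^{m/(2m_0)}$.

If $|W|\ge\sigma m$, then (T2) always holds, since $\ED(X,W)\ge|W|-m=m\varphi(|W|/m)$. For shorter $W$, condition on a pattern with $|y|\le(\alpha+\eps)n$; all other patterns already violate (T1). There are $O(n^4)$ pairs $(X,W)$. By Facts~\ref{fact:indep} and~\ref{fact:mcd} and Lemma~\ref{lem:rates}, each violates (T2) with probability at most $e^{-2\eps^2m/(1+\sigma)}$. Since $m\ge h\ge K\log_2n$, a union bound finishes the proof.
\end{proof}

\subsection{Algorithm for the Approximate Alignment}

Algorithm~\ref{alg:track} follows the window search of \cite{GS20}. It estimates the length ratio from the input, and it searches with pieces of length $h=b/K$ so that its error is small compared with a block. Its minimization is never over an empty set, since $j=u_{k-1}$ is always allowed.

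\begin{algorithm}[ht]
\caption{\textsc{Track}$(x,y,K)$}\label{alg:track}
\begin{algorithmic}[1]
\State \textbf{abort} if $|y|>Kn$
\State $h'\gets\lfloor h|y|/n\rfloor$, \ $u_0\gets0$
\For{$k=1,\dots,\lfloor n/h\rfloor-1$}
\State among the multiples $j$ of $\ell$ with $0\le j\le|y|-h'$ and $|j-u_{k-1}|\le Kh$,
\Statex \hspace{3em} let $u_k$ be one minimizing $\ED\bigl(x(kh,(k+1)h],\,y(j,j+h']\bigr)$
\EndFor
\State $z_i\gets u_{Ki}$ for $0\le i<N$, and $z_N\gets|y|$
\State \textbf{abort} unless $0\le z_i-z_{i-1}\le Kb$ for all $1\le i\le N$
\State \Return $z_0,\dots,z_N$
\end{algorithmic}
\end{algorithm}

\begin{lemma}\label{lem:track}
\textsc{Track} runs in $K^{O(1)}n/\log n$ time. If the channel is separated, the outcome is typical and $K\ge(2\alpha+1)/\eps$, then it does not abort, and $|z_i-a(t_i)|\le\eps b$ for all $i$.
\end{lemma}

\begin{proof}
Each of the at most $n/h$ iterations computes $O(K^2)$ edit distances between strings of length at most $K^2\ell$. Fact~\ref{fact:fr} gives the running time.

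Applying (T1) to $X=x$ gives $|y|\le Kn$ and $|h'-\alpha h|\le2\eps h$. Note also that $\ell\le\eps h$, $\eps\le\alpha/20$ and $K\ge4\alpha$. We prove by induction that $|u_k-a(kh)|\le2\alpha h$. This is clear for $k=0$.

For $k\ge1$, let $X=x(kh,(k+1)h]$ have image $Y$, so that $\bigl||Y|-h'\bigr|\le3\eps h$. Let $j^*$ be the largest multiple of $\ell$ not exceeding $\min(a(kh),|y|-h')$. Since $|y|\ge a(kh)+|Y|$, we have $|j^*-a(kh)|\le4\eps h$. Hence
\[
|j^*-u_{k-1}|\le4\eps h+(\alpha+\eps)h+2\alpha h\le Kh,
\]
and $j^*$ is a candidate. The endpoints of its window are within $4\eps h$ and $7\eps h$ of those of $Y$. So this window is at distance at most $(\gamma+12\eps)h$ from $X$.

By (T2), a candidate window disjoint from $Y$ is at distance at least $(\varphi(\alpha)-3\eps)h=(\gamma+17\eps)h$ from $X$. The chosen window therefore meets $Y$, and $|u_k-a(kh)|\le\max(h',|Y|)\le2\alpha h$.

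It follows that $|z_i-a(t_i)|\le2\alpha b/K\le\eps b$ for $i<N$, and $z_N=a(t_N)$. By (T1), $z_i-z_{i-1}$ is within $3\eps|X_i|$ of $\alpha|X_i|$, so it lies in $[0,Kb]$.
\end{proof}

\section{Error Analysis}\label{sec:error}

In this section $x$ and $y$ are any strings on which \textsc{Track} does not abort. Only Lemma~\ref{lem:gap} and the final proof assume that they come from a channel. Let $Z_i=y(z_{i-1},z_i]$.

\begin{definition}
A window $W=y(j,j']$ is \textbf{far} from block $i$ if $j'\le z_{i-1}-b$ or $j\ge z_i+b$. For a price $\lambda\in[-1,1]$, the \textbf{excess} of a window $W$ for block $i$ is
\[
g_\lambda(i,W)=\bigl(\ED(X_i,W)-\lambda|W|\bigr)-\bigl(\ED(X_i,Z_i)-\lambda|Z_i|\bigr).
\]
\end{definition}

\begin{lemma}\label{lem:gap}
Under the hypotheses of Lemma~\ref{lem:track}, there is $\lambda^*\in[-1,1]$ such that $g_{\lambda^*}(i,W)\ge\Delta b/2$ for every block $i$ and every window $W$ far from it.
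\end{lemma}

\begin{proof}
Let $\lambda^*$ be a subgradient of $\varphi$ at $\alpha$, and let $m=|X_i|$. By Lemma~\ref{lem:track}, a far window is disjoint from the image of $X_i$. So (T2) and convexity give
\[
\ED(X_i,W)\ge\varphi(\alpha)m+\lambda^*(|W|-\alpha m)-\eps m .
\]
By (T1) and Lemma~\ref{lem:track}, $\ED(X_i,Z_i)\le(\gamma+3\eps)m$ and $\bigl||Z_i|-\alpha m\bigr|\le3\eps m$. Hence $g_{\lambda^*}(i,W)\ge(\Delta-7\eps)m\ge\Delta b/2$.
\end{proof}

Fix an optimal alignment $A$. Cut it at its first visits to rows $t_1,\dots,t_{N-1}$ into subpaths $A_1,\dots,A_N$. Say $A_i$ runs from $(t_{i-1},j_{i-1})$ to $(t_i,j_i)$, and put $W_i=y(j_{i-1},j_i]$. A \textbf{detour} is a maximal run of consecutive indices $r$ such that $W_r$ is far from block $r$. Since $j_0=z_0$ and $j_N=z_N$, the indices $1$ and $N$ lie in no detour. Any index $i$ in no detour satisfies
\begin{equation}\label{eq:near}
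j_i>z_{i-1}-b\qquad\text{and}\qquad j_{i-1}<z_i+b .
\end{equation}

\begin{lemma}[Exchange]\label{lem:exchange}
For every detour $I$ and every $\lambda\in[-1,1]$, we have $\sum_{r\in I}g_\lambda(r,W_r)\le8Kb$.
\end{lemma}

\begin{proof}
Let $I=\{i+1,\dots,k-1\}$. A path visits every column between its endpoints. So by \eqref{eq:near}, $A_i$ has a vertex $v$ whose column is in $[z_{i-1}-b,z_i+b]$. This vertex is within $2b$ rows and $(K+1)b$ columns of $(t_i,z_i)$. In the same way, $A_k$ has a vertex $v'$ within $2b$ rows and $(K+1)b$ columns of $(t_{k-1},z_{k-1})$.

Suppose the part of $A$ from $v$ to $v'$ has cost $C$ and advances $J$ columns. Since $A$ is optimal,
\[
C\le\sum_{r\in I}\ED(X_r,Z_r)+2(K+3)b,\qquad \Bigl|J-\sum_{r\in I}|Z_r|\Bigr|\le2(K+1)b .
\]
Therefore
\[
C-\lambda J\le\sum_{r\in I}\bigl(\ED(X_r,Z_r)-\lambda|Z_r|\bigr)+(4K+8)b .
\]
On the other hand, an edge within a row contributes $1-\lambda\ge0$ to $C-\lambda J$, and any other edge contributes at least $-1$. So the portions of $A_i$ and $A_k$ contribute at least $-2b$ each, and
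\[
C-\lambda J\ge\sum_{r\in I}\bigl(\ED(X_r,W_r)-\lambda|W_r|\bigr)-4b .
\]
The total excess is thus at most $(4K+12)b\le8Kb$.
\end{proof}

We now describe the second stage, \textsc{Band}. Put $M=16K^2$ and $w=(MK+1)b$. Let $R_r$ be the rectangle with rows $[t_{r-1},t_r]$ and columns $[z_{r-1}-w,z_r+w]\cap[0,|y|]$. The algorithm processes $R_1,\dots,R_N$ in order, using Fact~\ref{fact:fr}.

The top side of $R_1$ has value $j$ in column $j$. For $r>1$, the top side of $R_r$ copies the bottom side of $R_{r-1}$ in their common columns, and then increases by $1$ per column. Each left side increases by $1$ per row. \textsc{Band} returns the value at $(n,|y|)$.

\begin{lemma}\label{lem:band}
\textsc{Band} runs in $K^{O(1)}n/\log n$ time. If every detour of $A$ has fewer than $M$ indices, it returns $\ED(x,y)$.
\end{lemma}

\begin{proof}
There are at most $n/\ell$ rectangles, each with sides of length $K^{O(1)}\ell$. This gives the running time. Every computed value is the cost of a path from $(0,0)$, so the output is at least $\ED(x,y)$.

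For $1\le r<N$, let $i\le r$ be the last index and $k>r$ the first index lying in no detour. Then $k-i\le M$, and \eqref{eq:near} gives
\[
z_r-w\le z_{i-1}-b<j_i\le j_r\le j_{k-1}<z_k+b\le z_r+w .
\]
So each $A_r$ lies in $R_r$. Along any edge of $R_r$, the computed value increases by at most the weight of the edge. Hence the output is at most the cost of $A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose a constant $K\ge(2\alpha+1)/\eps$ with $c_0K\ge c+5$. Run \textsc{Track} and, if it does not abort, \textsc{Band}. This takes $O(n/\log n)$ time. By Lemma~\ref{lem:typical}, the outcome is typical with probability at least $1-n^{-c}$. In that case \textsc{Track} does not abort, and Lemmas~\ref{lem:gap} and~\ref{lem:exchange} show that every detour $I$ satisfies $|I|\Delta b/2\le8Kb$. So $|I|\le16K/\Delta<M$, and Lemma~\ref{lem:band} applies.
\end{proof}

The channel enters this algorithm only through $K$. Taking $K=\lceil\log\log n\rceil$ gives one deterministic algorithm that runs in $o(n)$ time and has error probability $n^{-\omega(1)}$ on every separated channel.

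\section{Checking the Answer}\label{sec:check}

We now test for long detours without any assumption on the strings. A \textbf{test window} for block $r$ is a window that is far from block $r$, has length at most $33K^3b$, and has both endpoints at multiples of $\ell$.

\begin{lemma}\label{lem:witness}
Suppose $A$ has a detour $I$ with $L=|I|\ge M$, and let $\lambda\in[-1,1]$. Then at least $L/M$ indices $r\in I$ have a test window $W$ with $g_\lambda(r,W)<2b/K$ and both endpoints within $(L+3)Kb$ of $z_r$.
\end{lemma}

\begin{proof}
For any window $W$ we have $\ED(X_r,W)-\lambda|W|\ge-|X_r|\ge-2b$. Also $\ED(X_r,Z_r)-\lambda|Z_r|\le2Kb$. So every excess is at least $-3Kb$.

Let $s$ be the number of $r\in I$ with $g_\lambda(r,W_r)<b/K$. Lemma~\ref{lem:exchange} gives $(L-s)/K-3Ks\le8K$. As $L\ge16K^2$, this implies
\[
4Ks\ge L/K-8K\ge L/(2K),\qquad\text{that is,}\qquad s\ge2L/M .
\]

Write $I=\{i+1,\dots,k-1\}$. By \eqref{eq:near}, the disjoint windows $W_r$ for $r\in I$ lie between columns $z_{i-1}-b$ and $z_k+b$. Their total length is at most $(L+2)Kb+2b\le2LKb$. So at most $L/M$ of them are longer than $32K^3b$. This leaves at least $L/M$ windows with excess below $b/K$ and length at most $32K^3b$.

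Round both endpoints of each such window down to multiples of $\ell$. The window stays far, because $z_r+b$ is a multiple of $\ell$ for $r<N$. Its length grows by less than $\ell$, and its excess grows by at most $4\ell\le b/K$. Its endpoints are within $(L+2)Kb+b+\ell\le(L+3)Kb$ of $z_r$.
\end{proof}

The procedure \textsc{Check}$(K,\eta)$ works as follows, for $K$ a power of two and $\eta\le1/2$. Let $\Lambda$ be the set of multiples of $K^{-5}$ in $[-1,1]$, and let $Q=\lceil M\ln(|\Lambda|/\eta)\rceil$. For each $\lambda\in\Lambda$ and each scale $d\in\{M,2M,4M,\dots\}$ with $d\le N$:
\begin{itemize}
\item select each block independently with probability $\min(1,Q/d)$;
\item for each selected block $r$, compute $g_\lambda(r,W)$ for all its test windows $W$ with both endpoints within $4dKb$ of $z_r$.
\end{itemize}
A price $\lambda$ \emph{survives} if all excesses computed for it are at least $2b/K$. The procedure accepts if some price survives.

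\begin{lemma}\label{lem:check}
\textsc{Check} takes $K^{O(1)}n\log(1/\eta)$ expected time. If \textsc{Band} does not return $\ED(x,y)$, then \textsc{Check} accepts with probability at most $\eta$. On a typical outcome of a separated channel, with $K\ge\max(34,(2\alpha+1)/\eps)$, it always accepts.
\end{lemma}

\begin{proof}
For one price and one scale, at most $NQ/d$ blocks are selected in expectation. Each has $K^{O(1)}d$ windows to examine, and each window takes $K^{O(1)}$ time by Fact~\ref{fact:fr}. There are $O(K^5)$ prices and $O(\log n)$ scales, and $N\log n\le n$. This gives the running time.

If \textsc{Band} is wrong, then by Lemma~\ref{lem:band} there is a detour of size $L\ge M$. Fix $\lambda$, and take the scale $d$ with $d\le L<2d$. Since $L+3\le4d$, selecting any of the blocks given by Lemma~\ref{lem:witness} eliminates $\lambda$. There are at least $d/M$ such blocks, so $\lambda$ survives with probability at most $e^{-Q/M}\le\eta/|\Lambda|$. A union bound over $\Lambda$ proves the second claim.

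For the last claim, take $\lambda\in\Lambda$ within $K^{-5}$ of the price $\lambda^*$ of Lemma~\ref{lem:gap}. Every test window then has excess at least $\Delta b/2-34b/K^2\ge2b/K$, so $\lambda$ survives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:check}]
For $K=4,8,16,\dots$, as long as $K\le\ell$ and $N\ge2$, run \textsc{Track}. If it does not abort, run \textsc{Check}$(K,\delta/K)$. At the first acceptance, return the output of \textsc{Band}. If no round accepts, run the textbook algorithm. By Lemma~\ref{lem:check}, the error probability on any input is at most $\sum_K\delta/K\le\delta$.

For a separated channel, fix a power of two $K^*$ that satisfies the bound in Lemma~\ref{lem:check} and has $c_0K^*\ge11$. The rounds with $K\le K^*$ take $O(n\log(1/\delta))$ expected time. The algorithm continues past $K^*$ only on an event of probability at most $n^{-6}$. The remaining work is then $n(\log n)^{O(1)}\log(1/\delta)+O(n|y|)$ in expectation over the algorithm's coins. Since $\ex|y|^2=O(n^2)$, the Cauchy--Schwarz inequality shows that this event contributes $O(\log(1/\delta))$ to the expected time.
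\end{proof}

\section{Which Channels Are Separated}\label{sec:range}

It remains to prove Theorem~\ref{thm:range}. The algorithms do not depend on this section.

\subsection{Small Alphabets}

The next lemma is a first-moment bound in the tradition of \cite{CS75,BS22}, restricted to alignments that match equal letters greedily.

\begin{lemma}\label{lem:moment}
Suppose $1<u\le10$ and $\displaystyle \beta:=\frac{u^2}{\sigma}+\Bigl(1-\frac1\sigma\Bigr)\frac{u^2+2u}{10}<1$. Then $\varphi(t)\ge(1+t)\log_{10}u$ for all $t\ge0$.
\end{lemma}

\begin{proof}
Let $U,V$ be independent uniform strings of lengths $m,m'$. Removing a common first letter does not change an edit distance. So some optimal alignment takes a match whenever the next two letters agree.

Describe such an alignment by its sequence of matches, substitutions, insertions and deletions, up to the moment when one string is exhausted. The remaining steps are forced. Call a sequence \emph{consistent} if its matches occur exactly at the steps where the next two letters agree. Each step compares at least one letter that was not compared before. So the probability that a given sequence is consistent is a product, with a factor $1/\sigma$ for each match and $1-1/\sigma$ for each other step.

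Give each step a further factor $u$ per letter consumed and $1/10$ per unit of cost. The weights of the four kinds of step then add up to $\beta$, and each forced step has weight $u/10\le1$. Summing over sequences gives
\[
u^{m+m'}\,\ex\,10^{-\ED(U,V)}\le\sum_{k\ge0}\beta^k=\frac1{1-\beta}.
\]
By Jensen's inequality, $D(m,m')\ge(m+m')\log_{10}u-O(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(a)]
For $\sigma=2$, take $u=1.26$. Then $\beta=0.99918$ and $\log_{10}u>0.1$. For $\sigma=4$, take $u=1.535$. Then $\beta<0.997$ and $\log_{10}u>0.185$. In both cases $\gamma\le\kappa<\varphi(\alpha)$.
\end{proof}

\subsection{Large Alphabets}

We first prove a statement about random walks. Write $t^+=\max(t,0)$. For a walk $S$ with $S_0=0$, define
\[
G_k(S)=\max_{0=r_0<r_1<\dots<r_m=k}\ \Bigl(m-\sum_{j=1}^m(S_{r_j}-S_{r_{j-1}})^+\Bigr),
\]
where the maximum is also over $m$. Thus a chain of times earns $1$ per link and pays for its upward movement.

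\begin{lemma}\label{lem:gain}
Let $S$ have i.i.d.\ integer steps with mean $\mu$ and finite variance. If $\mu=0$, assume that either $S\equiv0$ or the steps take both values $0$ and $1$ with positive probability. Then $\ex G_k(S)>-k\mu^+$ for some $k$.
\end{lemma}

\begin{proof}
Suppose $\mu>0$. Use the chain consisting of $0$, $k$, and all times at which $S$ equals its running maximum. By time reversal, each time is of this kind with probability at least $c_1=\Pr[\inf_rS_r\ge0]$, which is positive because $\mu>0$. The upward movement of the chain is $\max_{r\le k}S_r$, whose expectation is $k\mu+o(k)$. So $\ex G_k\ge c_1k-k\mu-o(k)$, as required.

Suppose $\mu<0$. The identity $t^+=(-t)^++t$ gives $G_k(S)=G_k(-S)-S_k$. The previous case, applied to $-S$, gives $\ex G_k(S)>0$ for large $k$.

Suppose $\mu=0$. If $S\equiv0$, then $G_k=k$. Otherwise Fact~\ref{fact:walk} applies. For an excursion of $S$ between consecutive visits to $0$, let $V_j$ be its number of visits to level $j$, and let
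\[
\Gamma=\max_{j\ge1}\,(V_j-j)^+ .
\]
A chain from the start of the excursion to its end can earn at least $\Gamma$. If $\Gamma>0$, it passes through all visits to the best level $j$ and pays $j$ once. If $\Gamma=0$, it uses a single link.

An excursion reaches $j$ with probability $\theta_j$. From $j$, the walk returns to $j$ before hitting $0$ with probability $1-\theta_{-j}=1-\theta_j$. Hence
\[
\Pr[\Gamma\ge j]\ge\Pr[V_j\ge2j]=\theta_j(1-\theta_j)^{2j-1}\sim\frac{ve^{-v}}{2j},
\]
and so $\ex\Gamma=\infty$. Let $B_T$ be the expectation of $\Gamma$ times the indicator that the excursion has length at most $T$. Then $B_T\to\infty$ as $T\to\infty$.

Join the chains of all excursions completed by time $k$. If $S_k\ne0$, add a last link to $k$, which pays at most $|S_k|$. Count only the excursions of length at most $T$ that start by time $k-T$. The Markov property gives
\[
\ex G_k\ge B_T\sum_{r=0}^{k-T}\Pr[S_r=0]-\ex|S_k|\ge(c_2B_T-\sqrt v)\sqrt k
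\]
for all large $k$, where $c_2>0$ depends only on $v$. Choosing $T$ with $c_2B_T>\sqrt v$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:range}(b)]
Independent uniform strings of lengths $m,m'$ have a common subsequence of length $k$ with probability at most
\[
\binom mk\binom{m'}k\sigma^{-k}\le\Bigl(\frac{e^2mm'}{\sigma k^2}\Bigr)^k .
\]
This is exponentially small for $k\ge3\sqrt{mm'/\sigma}$. Their edit distance is at least $\max(m,m')$ minus the length of a longest common subsequence. Hence $\varphi(\alpha)\ge\max(1,\alpha)-3\sqrt{\alpha/\sigma}$. It therefore suffices to bound $\gamma$ by a constant that is below $\max(1,\alpha)$ and does not depend on $\sigma$.

Run the channel on an infinite string. Let $\tau_0<\tau_1<\cdots$ be the positions of the letters that are neither deleted nor substituted. The copy of $x_{\tau_r}$ is at position $\tau'_r=a(\tau_r-1)+1$ in $y$. Put
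\[
S_r=(\tau'_r-\tau'_0)-(\tau_r-\tau_0).
\]
The deletion process restarts at every undeleted letter. So the pairs $(\tau_r-\tau_{r-1},S_r-S_{r-1})$ are i.i.d. They have exponential tails, and their law does not depend on $\sigma$. Let $\nu=\ex(\tau_1-\tau_0)$. The law of large numbers gives $\mu:=\ex S_1=(\alpha-1)\nu$.

If $\mu=0$, then either $p_i=p_d=0$ and $S\equiv0$, or $p_i>0$ and the steps $0$ and $1$ both have positive probability. So Lemma~\ref{lem:gain} provides $k$, independent of $\sigma$, with $\ex G_k>-k\mu^+$.

For $r<r'$, the strings $x(\tau_r,\tau_{r'}]$ and $y(\tau'_r,\tau'_{r'}]$ end in the same letter. Their edit distance is thus at most the larger length minus one, which is $(\tau_{r'}-\tau_r)+(S_{r'}-S_r)^+-1$. Summing along the best chain gives
\[
\ED\bigl(x(\tau_0,\tau_k],\,y(\tau'_0,\tau'_k]\bigr)\le\tau_k-\tau_0-G_k .
\]
Apply this to consecutive groups of $k$ steps of the walk. By the law of large numbers, the length-$n$ prefix of $x$ and its image are almost surely at distance at most $(1-\ex G_k/(k\nu))n+o(n)$. This distance divided by $n$ is at most $1+a(n)/n$, so it is uniformly integrable. Therefore
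\[
\gamma\le1-\frac{\ex G_k}{k\nu}<1+\frac{\mu^+}{\nu}=\max(1,\alpha),
\]
and the middle expression $1-\ex G_k/(k\nu)$ does not depend on $\sigma$.
\end{proof}

\begin{thebibliography}{LMV14}
\small
\bibitem[AKO10]{AKO10} A.~Andoni, R.~Krauthgamer and K.~Onak. Polylogarithmic approximation for edit distance and the asymmetric query complexity. In \emph{FOCS}, 2010.
\bibitem[AW94]{AW94} R.~Arratia and M.~S. Waterman. A phase transition for the score in matching random sequences allowing deletions. \emph{Ann. Appl. Probab.} 4, 1994.
\bibitem[BI15]{BI15} A.~Backurs and P.~Indyk. Edit distance cannot be computed in strongly subquadratic time (unless SETH is false). In \emph{STOC}, 2015.
\bibitem[BK15]{BK15} K.~Bringmann and M.~K\"unnemann. Quadratic conditional lower bounds for string problems and dynamic time warping. In \emph{FOCS}, 2015.
\bibitem[BS22]{BS22} G.~Bilardi and M.~Schimd. Computable bounds and Monte Carlo estimates of the expected edit distance. arXiv:2211.07644.
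\bibitem[BSS14]{BSS14} R.~Basu, V.~Sidoravicius and A.~Sly. Last passage percolation with a defect line and the solution of the slow bond problem. arXiv:1408.3464.
\bibitem[CS75]{CS75} V.~Chv\'atal and D.~Sankoff. Longest common subsequences of two random sequences. \emph{J. Appl. Probab.} 12, 1975.
\bibitem[GS20]{GS20} A.~Ganesh and A.~Sy. Near-linear time edit distance for indel channels. In \emph{WABI}, 2020. arXiv:2007.03040.
\bibitem[GY25]{GY25} S.~Gibson and Y.~W. Yu. Incorporating indel channels into average-case analysis of seed-chain-extend. arXiv:2512.05247.
\bibitem[HM16]{HM16} C.~Houdr\'e and H.~Matzinger. Closeness to the diagonal for longest common subsequences in random words. \emph{Electron. Commun. Probab.} 21, 2016.
\bibitem[Kus19]{Kus19} W.~Kuszmaul. Efficiently approximating edit distance between pseudorandom strings. In \emph{SODA}, 2019.
\bibitem[LMS98]{LMS98} G.~M. Landau, E.~W. Myers and J.~P. Schmidt. Incremental string comparison. \emph{SIAM J. Comput.} 27, 1998.
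\bibitem[LMV14]{LMV14} J.~Lember, H.~Matzinger and A.~Vollmer. Optimal alignments of longest common subsequences and their path properties. \emph{Bernoulli} 20, 2014.
\bibitem[McD89]{McD89} C.~McDiarmid. On the method of bounded differences. In \emph{Surveys in Combinatorics}, 1989.
\bibitem[MP80]{MP80} W.~J. Masek and M.~S. Paterson. A faster algorithm computing string edit distances. \emph{J. Comput. Syst. Sci.} 20, 1980.
\bibitem[Ope26]{Ope26} OpenAI. An almost-linear approximation scheme for edit distance. Preprint, github.com/openai/math, 2026.
\bibitem[Spi76]{Spi76} F.~Spitzer. \emph{Principles of Random Walk}. Second edition, Springer, 1976.
\bibitem[SY23]{SY23} J.~Shaw and Y.~W. Yu. Proving sequence aligners can guarantee accuracy in almost $O(m\log n)$ time through an average-case analysis of the seed-chain-extend heuristic. \emph{Genome Research} 33, 2023.
\end{thebibliography}

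\end{document}
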